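# The Inviscid Limit of the Three-Dimensional Compressible Navier–Stokes Equations with Degenerate Viscosities beyond the Critical Decay of the Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inviscid limit of barotropic flow in $\mathbb R^3$ with viscosity coefficients $\epsilon\alpha\rho^\delta$ and $\epsilon\beta\rho^\delta$, $0<\delta<1$, and far-field vacuum. For fixed initial data, the theorem of Chen, Chen and Zhu requires $\rho_0\gtrsim(1+|x|)^{-2/(1-\delta)}$, which forces $2(\gamma-1)>3(1-\delta)$. We treat every $\gamma>1$ and smooth densities that decay like $|x|^{-\ell}$. If $\beta\ge0$, every $\ell>0$ is allowed. For general nonnegative bulk viscosity we require $\ell(1-\delta)\le2$ or $4\alpha+(\ell\delta+2)\beta>0$. The viscous solutions exist on every compact subinterval of the Euler life span. They converge in weighted norms on the whole space, and locally at the optimal rate $O(\epsilon)$. For $H^3$ data we also enlarge the class of Chen, Chen and Zhu, and obtain convergence on the whole space and the whole Euler life span.

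## 1. Introduction

The density $\rho$ and velocity $u$ of a viscous polytropic gas in $\mathbb R^3$ satisfy
$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad (\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla(A\rho^\gamma)=\epsilon\operatorname{div}(\rho^\delta\,\mathbb Su),\tag{1.1}
$$
where $\mathbb Su=\alpha(\nabla u+\nabla u^\top)+\beta\operatorname{div}u\,\mathbb I_3$ and $0<\epsilon\le1$. Throughout,
$$
A>0,\qquad\gamma>1,\qquad0<\delta<1,\qquad\alpha>0,\qquad\alpha+\beta\ge0 .\tag{1.2}
$$
We consider the Cauchy problem for data $(\rho_0,u_0)$ with $\rho_0>0$ and $\rho_0\to0$ at infinity.

For $\epsilon=0$, (1.1) is the Euler system. It is symmetric hyperbolic in $(c,u)$, where $c=\sqrt{A\gamma}\rho^{(\gamma-1)/2}$ is the sound speed [15]. We denote its solution by $(\bar\rho,\bar u)$. Its life span $T^*$ is the supremum of the times up to which $(\bar c,\bar u)$ is a $C^1$ solution with bounded spatial gradient.

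### 1.1. Well-posedness with far-field vacuum

For fixed $\epsilon$, Xin–Zhu [18] constructed local classical solutions of (1.1). Li–Lü–Yuan [10] obtained strong solutions in exterior domains for all $\gamma>1$. Both works need slowly decaying densities. In one dimension, Jiu–Xiang–Zhang [6] showed that the velocity can leave $L^2$ instantly when $\rho_0\sim|x|^{-\ell}$ with $\ell>2/(1-\delta)$. Unweighted Sobolev spaces are therefore not the natural setting beyond this critical rate.

### 1.2. Vanishing viscosity limit

The inviscid limit with vacuum was proved by Ding–Zhu [3] for $\delta=1$ and by Geng–Li–Zhu [5] for $\delta>1$. Bresch–Zhang–Zhu [1] obtained a global result for expanding flows with $\delta=1$.

The closest work is that of Chen–Chen–Zhu [2] for $0<\delta<1$. They assume uniform bounds for $(c_0,u_0)$ in $H^3$, for $\epsilon^{1/2}\nabla\rho_0^{(\delta-1)/2}$ in $D^1\cap D^2$, and for $\epsilon^{1/4}\nabla\rho_0^{(\delta-1)/4}$ in $L^4$. They obtain a short life span independent of $\epsilon$, and convergence in $H^{s'}_{\rm loc}$ for $s'<3$.

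For fixed data these hypotheses, and the variants in [2, Theorem 2.4], make $\rho_0^{(\delta-1)/2}$ Lipschitz. Hence
$$
\rho_0\ge C^{-1}(1+|x|)^{-2/(1-\delta)}.\tag{1.3}
$$
Then $c_0\in L^2$ forces $2(\gamma-1)>3(1-\delta)$, and finite mass forces $\delta>1/3$. The monatomic hard-sphere gas, with $\gamma=5/3$ and $\delta=1/3$, fails both conditions.

We prove the inviscid limit without (1.3). If $\rho\approx|x|^{-\ell}$, the inverse Reynolds number at distance $|x|$ is $\epsilon|x|^{\ell(1-\delta)-2}$. Beyond the critical rate it is unbounded for every $\epsilon>0$, and two difficulties arise:

1. Viscosity dominates outside a radius $R_\epsilon\to\infty$. There the viscous term is not a small perturbation of the Euler system.
2. When $\ell\delta\ge3$, finite dissipation does not control the velocity gradient at infinity, even on average.

We use a hyperbolic energy estimate inside $R_\epsilon$. Outside, we compare with a model operator whose indicial roots can be located explicitly. This shows that the distant gas moves rigidly to leading order, up to a uniform dilation when the bulk viscosity vanishes. The tools are Kondratiev's theory [8], Reshetnyak's form of Korn's inequality [16], and de Simon's passage from resolvent bounds to maximal regularity [17]. The idea of controlling the highest derivatives of the density by the viscous dissipation comes from [2].

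The results are stated in §2. In §3 we reformulate the problem and study the far-field operator. The uniform linear estimates are proved in §4, existence and uniqueness in §5, and the convergence rates in §6. We treat $H^3$ data in §7. Standard lemmas are collected in the appendix.

## 2. Main Theorems

Fix a smooth radial function $r$ with $1\le r\le2$ in $B_2$ and $r=|x|$ outside $B_2$. Fix a radial $\chi_1\in C_c^\infty(B_2)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $B_1$, and let $\chi_R=\chi_1(\cdot/R)$. We use the norms
$$
\|f\|_k^2=\sum_{j\le k}\int r^{2j-3}|\nabla^jf|^2dx,\qquad
|f|_k^2=\sup_{x_0}\sum_{j\le k}\int_{B(x_0,r(x_0)/4)} r^{2j-3}|\nabla^jf|^2dx .
$$
Thus $|f|_k<\infty$ if $|\nabla^jf|\le Cr^{-j}$ for $j\le k$, and $\|r^{-\mu}\|_k<\infty$ exactly when $\mu>0$. Unweighted norms carry the name of their space. For $\ell>0$, set
$$
m=\ell\delta,\qquad\kappa=\ell(1-\delta)-2,\qquad\lambda_0=\frac{m-1}2,\qquad
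\lambda_*=\begin{cases}1,&\kappa\le0,\\ \min\{1,\lambda_0\},&\kappa>0.\end{cases}
$$

**Definition 2.1.** A distributional solution $(\rho,u)\in C([0,T];L^2_{\rm loc})$ of (1.1) is *regular* if $\rho>0$,
$$
\sup_{[0,T]}|\log(r^\ell\rho)|_3^2+\int_0^T|r^{-\lambda_*}u|_4^2\,dt<\infty,
$$
and, when $\kappa>0$, also $\int_0^T\!\int\rho^\delta|\mathbb Su|^2dx\,dt<\infty$.

**Theorem 2.1 (Existence and uniform estimates).** *Let $s\ge3$ be an integer, $\ell>0$ and $-1\le\sigma<\lambda_*$. Suppose that*
$$
\rho_0=r^{-\ell}e^{g_0},\qquad|g_0|_{s+4}+|r^{-\sigma}u_0|_{s+4}<\infty,\tag{2.1}
$$
*and that one of the following holds:*

- (I) $\kappa\le0$;
- (II) *$\kappa>0$, $2\alpha+3\beta\ge0$, $m<3$ and $m\ne1$;*
- (III) *$\kappa>0$, $2\alpha+3\beta\ge0$, $4\alpha+(m+2)\beta>0$, and $g_0$ has a limit at infinity.*

*Then $T^*>0$. For every $T<T^*$ there are $\epsilon_0,C>0$ such that, for $0<\epsilon\le\epsilon_0$, system (1.1) has a unique regular solution $(\rho^\epsilon,u^\epsilon)$ on $[0,T]$ with data $(\rho_0,u_0)$, and*
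$$
\sup_{[0,T]}|\log(r^\ell\rho^\epsilon)|_s^2+\int_0^T|r^{-\lambda_*}u^\epsilon|_{s+1}^2\,dt\le C.\tag{2.2}
$$
*If $\ell>3$, the total mass is finite and conserved.*

**Theorem 2.2 (Inviscid limit).** *In the setting of Theorem 2.1, let $0<a\le\frac12$ satisfy $a\kappa<\lambda_*-\sigma$. For small $\epsilon$,*
$$
\sup_{[0,T]}\Big|\log\frac{\rho^\epsilon}{\bar\rho}\Big|_s+\Big(\int_0^T|r^{-\lambda_*}(u^\epsilon-\bar u)|_{s+1}^2dt\Big)^{1/2}\le C\epsilon^a.\tag{2.3}
$$
*In particular, $\rho^\epsilon/\bar\rho\to1$ uniformly on $[0,T]\times\mathbb R^3$, and $\nabla(u^\epsilon-\bar u)\to0$ in $L^2(0,T;L^\infty)$. For every ball $B$,*
$$
\sup_{[0,T]}\|(\rho^\epsilon-\bar\rho,u^\epsilon-\bar u)\|_{H^{s-1}(B)}\le C_B\,\epsilon.\tag{2.4}
$$
*If $\operatorname{div}(\rho_0^\delta\mathbb Su_0)\not\equiv0$ in $B$, the left side of (2.4) is not $o(\epsilon)$ along any sequence $\epsilon\to0$.*

**Corollary 2.1.** *Let $\rho_0=(1+|x|^2)^{-\ell/2}$ and $u_0\in C_c^\infty$. For all $\gamma>1$ and $0<\delta<1$, Theorems 2.1–2.2 apply to every $\ell>0$ if $\beta\ge0$, and to every $\ell<4/\delta$ if $2\alpha+3\beta=0$. For the monatomic hard-sphere gas, this includes the finite-mass densities with $3<\ell<12$.*

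The data in (2.1) are smoother than those in [2]. The next theorem keeps the regularity of [2] and allows the data to depend on $\epsilon$. Let $h=\epsilon^{1/2}\rho^{(\delta-1)/2}$ and $\|f\|_{H^2_{\rm ul}}=\sup_{x_0}\|f\|_{H^2(B(x_0,1))}$.

**Theorem 2.3 ($H^3$ data).** *Suppose that $\rho_0^\epsilon>0$ and $\|(c_0^\epsilon,u_0^\epsilon)\|_{H^3}+\|\nabla h_0^\epsilon\|_{H^2_{\rm ul}}\le M$.*

(i) *There are $T_*,C>0$, independent of $\epsilon$, and a unique solution of (1.1) on $[0,T_*]$ with $\rho^\epsilon>0$ and*
$$
\sup_t\big(\|(c^\epsilon,u^\epsilon)\|_{H^3}^2+\|\nabla h^\epsilon\|_{H^2_{\rm ul}}^2\big)+\int\sum_{j=1}^4\|h^\epsilon\nabla^ju^\epsilon\|_{L^2}^2dt\le C.\tag{2.5}
$$

(ii) *Suppose also that $(c_0^\epsilon,u_0^\epsilon)\to(c_0,u_0)$ in $L^2$ and $h_0^\epsilon\to0$ pointwise; the latter is automatic if $c_0>0$. Let $T<T^*$. For small $\epsilon$ the solution exists on $[0,T]$ and satisfies (2.5) with $C=C(T)$. Moreover, $(c^\epsilon,u^\epsilon)\to(\bar c,\bar u)$ in $C([0,T];H^{s'}(\mathbb R^3))$ for every $s'<3$.*

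**Remark 2.1.** The hypothesis of (i) is weaker than those of [2, Theorems 2.1 and 2.4]. It reaches the critical rate in (1.3), and it contains no condition on $\nabla\rho_0^{(\delta-1)/4}$. The removal of that condition was anticipated in [2, Remark 2.2].

**Remark 2.2.** The inequality $4\alpha+(m+2)\beta>0$ is sharp for the far-field operator; see Remark 3.1. We make no claim about the nonlinear problem when $\kappa>0$ and this inequality fails. Nor do we treat fixed densities that decay faster than every power.

## 3. Reformulation

In §§3–6 we assume the hypotheses of Theorem 2.1, and fix $T<T^*$ and $a$ as in Theorem 2.2. Unless stated otherwise, constants do not depend on $\epsilon$.

### 3.1. The inviscid flow

**Lemma 3.1.** *We have $T^*>0$. With $\eta_0=\min\{1,1-\sigma\}$,*
$$
\sup_{[0,T]}\big(|r^{\eta_0}\log(\bar\rho/\rho_0)|_{s+2}+|r^{-\sigma}\bar u|_{s+2}\big)<\infty .
$$

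*Proof.* The Euler system is invariant under $(c,u)\mapsto R^{-1}(c,u)(t,x_0+Ry)$. Take $|x_0|$ large and $R=|x_0|/4$. On $|y|<1$ the rescaled data are $O(R^{-\eta_0})$ in $H^{s+4}$. Cut them off outside $|y|<3/4$ and solve the symmetric system [14]. For large $R$ the solution exists on $[0,T]$ and remains $O(R^{-\eta_0})$ in $H^{s+4}$. Its characteristic speeds are small, so it agrees with the rescaled Euler flow on $|y|<1/2$.

We now apply two transport estimates on successively smaller balls. The rescaled equation
$$(\partial_t+u\cdot\nabla)\log(\rho/\rho_0)=-\operatorname{div}u-u\cdot\nabla\log\rho_0$$
gives $\log(\rho/\rho_0)=O(R^{-\eta_0})$ in $H^{s+3}$. Hence the rescaled pressure force $c^2\nabla\log\rho$ is $O(R^{-2})$ in $H^{s+2}$. The momentum equation then gives $u=O(R^{\sigma-1})$ in $H^{s+2}$, because $\sigma\ge-1$.

On bounded sets, the usual local theory gives existence for a short time, and $H^{s+4}$ regularity persists while the solution is $C^1$. Finite propagation speed lets us patch these solutions. ∎

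### 3.2. New variables

Let $g_*=g_0$ in cases (I) and (II), and let $g_*$ be the constant $\lim_{|x|\to\infty}g_0$ in case (III). Write $\rho_*=r^{-\ell}e^{g_*}$ and $\bar\rho=\rho_*e^{\bar g}$. By Lemma 3.1, and interpolation in case (III), we have uniformly on $[0,T]$
$$
|\bar g|_{s+2}+\|\bar g_t\|_{L^\infty}\le C,\qquad|(1-\chi_R)\bar g|_s\to0\quad(R\to\infty).\tag{3.1}
$$

Put $N=\epsilon r^\kappa$. If $\kappa>0$, put $R_\epsilon=\epsilon^{-1/\kappa}$ and $\chi=\chi_{R_\epsilon}$, with $\epsilon$ so small that $R_\epsilon\ge2$. In case (I), put $\chi=1$. Then $N\le C$ on $\operatorname{supp}\chi$ and $N\ge1$ on $\operatorname{supp}(1-\chi)$.

For $\rho=\rho_*e^g$, let $\mathcal A_gv=\rho^{-1}\operatorname{div}(\rho^\delta\mathbb Sv)$. Then
$$
\epsilon\mathcal A_gv=N\big(f_0\,r^2\operatorname{div}\mathbb Sv+r\,(\mathbb Sv)f_1\big),\qquad f_0=e^{(\delta-1)(g_*+g)},\quad f_1=\delta f_0\,r\nabla\log\rho.\tag{3.2}
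$$
This expression involves $v$ only through $\mathbb Sv$. Thus, if $|g|_s,|g'|_s\le C$, Lemma A.1 gives
$$
\|r^{-\mu}N^{-1}\epsilon(\mathcal A_g-\mathcal A_{g'})v\|_{s-1}\le C|g-g'|_s\,\|r^{1-\mu}\mathbb Sv\|_s .\tag{3.3}
$$

In terms of $\rho=\bar\rho e^\phi$ and $u=\bar u+v$, the Cauchy problem becomes
$$
\begin{cases}
\phi_t+u\cdot\nabla\phi+\operatorname{div}v+v\cdot\nabla\log\bar\rho=0,\\
v_t+u\cdot\nabla v+v\cdot\nabla\bar u+c^2\nabla\phi+\phi\,\mathbf d=\epsilon\mathcal A_{\bar g+\phi}(\bar u+v),\\
(\phi,v)|_{t=0}=0,
\end{cases}\tag{3.4}
$$
where
$$
c^2=\bar c^2e^{(\gamma-1)\phi},\qquad\mathbf d=\bar c^2\,\frac{e^{(\gamma-1)\phi}-1}{\phi}\,\nabla\log\bar\rho.\tag{3.5}
$$

### 3.3. Structure of the far-field operator

Let $2\alpha+3\beta\ge0$, and let $\mathring DV$ be the trace-free symmetric gradient of $V$. For complex fields we then have
$$\mathbb SV:\nabla\overline V\approx|\mathbb SV|^2\ge C^{-1}|\mathring DV|^2.$$
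The elliptic operator $\mathcal P=|x|^{m+2}\operatorname{div}(|x|^{-m}\mathbb S\,\cdot)$ commutes with dilations. For fields $\Phi$ on $S^2$, define $\mathcal P(\xi)$ by $\mathcal P(|x|^\xi\Phi)=|x|^\xi\mathcal P(\xi)\Phi$. We call $\xi\in\mathbb C$ a *root* if $\mathcal P(\xi)$ has a nontrivial kernel.

**Lemma 3.2.** *Let $m>3$, $2\alpha+3\beta\ge0$ and $4\alpha+(m+2)\beta>0$. The only roots with $1\le\operatorname{Re}\xi\le m-2$ are $1$ and $m-2$. The solutions belonging to $\xi=1$ contain no logarithms, and they are the linear fields $Z$ with $\mathbb SZ=0$.*

*Proof.* We may take $\alpha=1$. Put $\xi'=m-1-\xi$ and $z=(\xi-1)(\xi'-1)$. In the given strip, $\operatorname{Re}z\ge0$. Integration by parts over a spherical shell, where the two boundary terms cancel, gives
$$
-\int_{S^2}\mathcal P(\xi)\Phi\cdot\Phi'=\int_{S^2}\mathbb S(|x|^\xi\Phi):\nabla(|x|^{\xi'}\Phi').\tag{3.6}
$$
Let $e=x/|x|$, and let $Y$ be a real normalized spherical harmonic with $-\Delta_SY=\Lambda Y$. Thus $\Lambda=0$ or $\Lambda\ge2$. By $O(3)$ invariance, $\mathcal P(\xi)$ preserves the span of $e\times\nabla_SY$ and the span of $\{Ye,\nabla_SY\}$. We use $\int|\nabla_S^2Y|^2=\Lambda(\Lambda-1)$.

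On $e\times\nabla_SY$, the form (3.6) equals $\Lambda(z+\Lambda-2)$. For $\Lambda\ge2$ it vanishes in the strip only if $\Lambda=2$ and $z=0$. At $\xi=1$ these fields are the rotations.

For $\Phi=FYe+G\nabla_SY$, the symmetric gradient of $|x|^\xi\Phi$ on $S^2$ has normal component $\xi FY$, mixed components $\frac12(F+(\xi-1)G)\nabla_SY$, and tangential part $FY\,\mathrm{Id}+G\nabla_S^2Y$. Hence (3.6) has the matrix
$$
\begin{pmatrix}(2+\beta)z+(2+3\beta)m+\Lambda&\Lambda(\xi'-3-\beta(\xi+2))\\ \Lambda(\xi-3-\beta(\xi'+2))&\Lambda(z-2+(2+\beta)\Lambda)\end{pmatrix}.
$$
For $\Lambda=0$ only the first entry is present. It vanishes in the strip only if $z=0$ and $2+3\beta=0$. At $\xi=1$ this gives the dilation $x$.

For $\Lambda\ge2$, the determinant divided by $\Lambda$ is
$$
(2+\beta)z^2+\big[2(2+\beta)(\Lambda-1)+(2+3\beta)m\big]z+\Lambda\,d(\Lambda),\tag{3.7}
$$
where
$$d(\Lambda)=(2+\beta)(\Lambda+3m-6)+\beta m^2-\frac{2(2+3\beta)m}{\Lambda}.$$
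The function $d$ is increasing, and $d(2)=(m-2)(4+(m+2)\beta)>0$. So (3.7) has positive coefficients and no zero with $\operatorname{Re}z\ge0$.

Finally, $z$ has a simple zero at $\xi=1$ because $m>3$. This excludes logarithms. ∎

**Remark 3.1.** For $\alpha=1$ and $\Lambda=2$, (3.7) factors as
$$(z+m-2)\big((2+\beta)z+2(4+(m+2)\beta)\big).$$
If $2+3\beta\ge0$ and $4+(m+2)\beta<0$, it has a zero $z\in(0,m-4]$. Since $m-4\le(m-3)^2/4$, there is a real root $\xi\in(1,\lambda_0]$. The corresponding solution has unbounded gradient and finite dissipation near infinity. (If $\xi=\lambda_0$, then $m=5$, $\beta=-2/3$, and the solution is a conformal Killing field.)

We now fix a working exponent $\lambda$ and a finite-dimensional space $\mathcal K$.

- In case (I), take $\sigma<\lambda<1$ and $\mathcal K=\{0\}$.
- In case (II), take $\lambda=\lambda_0$, $\eta=0$ and $\mathcal K=\{0\}$.
- In case (III), let $\mathcal K$ consist of the polynomial fields $Z$, homogeneous of degree $\lambda_*$, with $\mathbb SZ=0$. Take $\lambda=\lambda_*-\eta$, where $\eta>0$ is so small that $2\eta<\min\{1,\kappa\}$, $a\kappa<\lambda-\sigma$ and $\lambda_0+\eta\notin\{0,1,2\}$, and
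$$
\text{every root with }\lambda\le\operatorname{Re}\xi\le\lambda_0+\eta\text{ satisfies }\operatorname{Re}\xi=\lambda_*.\tag{3.8}
$$

Condition (3.8) can be met by Lemma A.4 and, when $m>3$, Lemma 3.2. In all cases $\sigma<\lambda<1$ and $a\kappa<\lambda-\sigma$.

Let $X$ be the Hilbert space of fields $v=V+Z$, $Z\in\mathcal K$, with
$$
\|v\|_X^2=\|r^{-\lambda}V\|_{s+1}^2+R_\epsilon^{2\eta}|Z|^2<\infty.
$$
The second term occurs only in case (III). The splitting is unique, since $\|r^{-\lambda}Z\|_0=\infty$ for $Z\ne0$. From $\mathbb SZ=0$ and $2\eta<\kappa$ we get
$$
|r^{-\lambda_*}v|_{s+1}+\|r^{1-\lambda}\mathbb Sv\|_s+\|(1+N)^{-1/2}r^{-\lambda}v\|_{s+1}\le C\|v\|_X.\tag{3.9}
$$

For $R\ge2$, let $r_R=\chi_Rr+2R(1-\chi_R)$, so that $r_R\approx\min\{r,R\}$. In cases (II) and (III), let $\theta=2(\lambda_0-\lambda)\ge0$. Note that $\theta-m-2=-2\lambda-3$. Let $\mathcal V$ be the completion of $C_c^\infty$ for the norm given by $\int(r^{-m}|\mathbb SV|^2+r^{-\ell}|V|^2)$. By Lemma A.3, $\mathcal V\subset H^1_{\rm loc}$. Put
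$$
Q_R(V)=\int r_R^\theta\,r^{-m}|\mathbb SV|^2+\int_{B_{2R}}r^{-2\lambda-3}|V|^2 .
$$

**Lemma 3.3.** *Let $V\in\mathcal V$, $R\ge2$, $\mu\ge\lambda_0$ and $\mu\notin\{0,1,2\}$. Then*
$$
\int_{|x|>2R}r^{-2\mu-3}(|V|^2+r^2|\nabla V|^2)\le C\int_{|x|>R}r^{-2\mu-1}|\mathbb SV|^2+C\int_{R<|x|<2R}r^{-2\mu-3}|V|^2.\tag{3.10}
$$
*Consequently, with constants independent of $R$,*
$$
\big\|\min\{1,R/r\}^{\lambda_0+\eta-\lambda}r^{-\lambda}V\big\|_0^2\le CQ_R(V),\qquad
\int r_R^\theta r^{-m-2}|f||V|\le C\|r^{-\lambda}f\|_0\,Q_R(V)^{1/2}.\tag{3.11}
$$

*Proof.* By density, we may assume $V\in C_c^\infty$. We apply the Mellin transform and Plancherel's theorem to $(1-\chi_R)V$. It then suffices to show that
$$\|U\|_{H^1(\mathcal O)}\le C\|\mathring DU\|_{L^2(\mathcal O)},\qquad\mathcal O=B_2\setminus \overline{B_1},$$
for fields $U$ homogeneous of degree $\xi$, uniformly on the line $\operatorname{Re}\xi=\mu$.

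Lemma A.3 gives a conformal Killing field $K$ with $\|U-K\|_{H^1}\le C\|\mathring DU\|_{L^2}$. The operator $x\cdot\nabla-\xi$ annihilates $U$. On conformal Killing fields, $x\cdot\nabla$ has only the eigenvalues $0,1,2$. Hence
$$(1+|\xi|)\|K\|_{H^1}\le C\|(x\cdot\nabla-\xi)(U-K)\|_{L^2}\le C(1+|\xi|)\|U-K\|_{H^1}.$$
This proves (3.10).

The choice $\mu=\lambda_0+\eta$ gives the first inequality in (3.11). The second follows by Cauchy–Schwarz, since $\lambda_0+\eta-\lambda\le\theta$. ∎

## 4. Uniform Energy Estimates for the Reformulated Problem

### 4.1. The far-field model

After the dilation $x=R_\epsilon y$, the far field is governed by the following problem, which contains no small parameter.

**Lemma 4.1.** *Assume (II) or (III). Let $\tilde\rho=r^{-\ell}e^{\tilde g}$ with $|\tilde g|_{s+4}\le M$, where $\tilde g$ is constant in case (III). Put $\tilde{\mathcal A}=\tilde\rho^{-1}\operatorname{div}(\tilde\rho^\delta\mathbb S\,\cdot)$. Let $t\le T$, and let $W\in L^2(0,t;\mathcal V)$ solve $W_t-\tilde{\mathcal A}W=G$ with $W(0)=0$. Then $W=V+Z$, where $Z$ takes values in $\mathcal K$, and*
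$$
\int_0^t\big(\|r^{-\lambda}V\|_{s+1}^2+|Z|^2\big)\le C(M,T)\int_0^t\|r^{-\kappa-\lambda}G\|_{s-1}^2 .
$$

*Proof.* We divide the proof into four steps.

**1. Reduction to the resolvent.** We may assume that the right side is finite. By (3.11), $\tilde\rho G\in L^2(0,t;\mathcal V')$. Extend $G$ by zero. By the variational theory of parabolic problems [11], $W$ is the restriction of the unique solution on $(0,\infty)$, and $e^{-t}W\in L^2(0,\infty;\mathcal V)$.

By the Laplace transform and Plancherel's theorem, it suffices to prove the following. If $\operatorname{Re}\tau=1$, $W\in\mathcal V$, and
$$\tau W-\tilde{\mathcal A}W=G,\qquad\|r^{-\kappa-\lambda}G\|_{s-1}\le1,$$
then $\|r^{-\lambda}(W-Z)\|_{s+1}+|Z|\le C$ for some $Z\in\mathcal K$, uniformly in $\tau$.

We will use the interior estimate, valid for any solution of $\tau W-\tilde{\mathcal A}W=G$,
$$
\|r^{-\lambda}W\|_{s+1}\le C\big(\|r^{-\kappa-\lambda}G\|_{s-1}+\|r^{-\lambda}W\|_0\big),\tag{4.1}
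$$
and its local version. To obtain it, rescale each ball $B(x_0,r(x_0)/4)$ to unit size. Differentiate the equation up to $s$ times, and apply Caccioppoli's argument on nested balls. The coefficient of the term containing $\tau$ is constant with positive real part, so this term can be discarded. Summing over the balls gives (4.1).

**2. A weighted energy estimate.** Fix a small $\varepsilon_1>0$. If $\varepsilon_1|\tau|^{1/\kappa}\ge2$, let $R$ be this number and let $\pi=r_R^\theta$. Otherwise let $R=2$ and $\pi=1$. Test the equation with $\pi\tilde\rho\overline W$. For $p,q\ge0$ we have $|\tau p+q|\ge(|\tau|p+q)/\sqrt2$. Together with (3.11), this gives
$$
|\tau|\int\pi r^{-\ell}|W|^2+\int\pi r^{-m}|\mathbb SW|^2\le C\int\frac{|\nabla\pi|^2}{\pi}r^{-m}|W|^2+CQ_R(W)^{1/2}.
$$
Let $J=\int_{B_{2R}}r^{-2\lambda-3}|W|^2$. The first term on the left is at least $C^{-1}|\tau|R^{-\kappa}J$. The first term on the right is zero if $\pi=1$. Otherwise it is at most $CJ$, while $|\tau|R^{-\kappa}=\varepsilon_1^{-\kappa}$, so it can be absorbed. In both cases $|\tau|\approx R^\kappa$, and we obtain
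$$
Q_R(W)\le C.\tag{4.2}
$$
In case (II), (3.11) and (4.1) now finish the proof.

**3. Improved decay in case (III).** Put $U(y)=R^{-\lambda}((1-\chi_R)W)(Ry)$ and $[U]_\mu=\||y|^{-\mu-3/2}U\|_{L^2}$. The field $U$ vanishes in $B_1$. By (4.2), (3.11) and the local version of (4.1),
$$
[U]_{\lambda_0+\eta}\le C,\qquad\mathcal PU=\tau'|y|^{-\kappa}U+f,\qquad|\tau'|+[f]_\lambda\le C,
$$
where $f$ also vanishes in $B_1$.

Suppose that $[U]_\mu\le C$ for some $\mu\in(\lambda_*+\eta,\lambda_0+\eta]$. Then $[\mathcal PU]_{\mu'}\le C$ for $\mu'=\max\{\mu-\kappa,\lambda_*+\eta\}$. By (3.8) and Lemma A.4, $[U]_{\mu'}\le C$. After finitely many steps we reach $[U]_{\lambda_*+\eta}\le C$.

Since $2\eta<\kappa$, it follows that $[\mathcal PU]_\lambda\le C$. Lemma A.4 now gives $U=U'+Z'$, where $[U']_\lambda+[\,|y|\nabla U']_\lambda\le C$ and $Z'$ belongs to the roots on the line $\operatorname{Re}\xi=\lambda_*$.

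We claim that $Z'\in\mathcal K$. For $m>3$ this is Lemma 3.2. For $m\le3$ we have $\lambda_*=\lambda_0$, and
$$\int_{|y|>1}|y|^{-m}|\mathbb SZ'|^2<\infty$$
because the same holds for $U$ and $U'$. But $|y|^{1-\lambda_0}\mathbb SZ'$ is an exponential polynomial in $\log|y|$ with purely imaginary exponents. Such a function is square integrable on a half-line only if it vanishes. So $Z'$ is a conformal Killing field, hence a polynomial, and the claim follows. Since $Z'=-U'$ in $B_1\setminus\{0\}$, we also have $|Z'|\le C$.

**4. Conclusion.** Let $Z=R^{-\eta}Z'$ and $W'=W-(1-\chi_R)Z$. By Steps 2 and 3, $\|r^{-\lambda}W'\|_0\le C$. Moreover,
$$\tau W'-\tilde{\mathcal A}W'=G-\tau(1-\chi_R)Z+\tilde{\mathcal A}((1-\chi_R)Z).$$
The last term is supported in $R\le|x|\le2R$, because $\mathbb SZ=0$. In the norm $\|r^{-\kappa-\lambda}\cdot\|_{s-1}$, the last two terms are at most $C(|\tau|R^{-\kappa}+1)R^\eta|Z|\le C$. Hence (4.1) gives $\|r^{-\lambda}W'\|_{s+1}\le C$. Finally, $\|r^{-\lambda}\chi_RZ\|_{s+1}\le CR^\eta|Z|\le C$. ∎

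### 4.2. Linearization

For pairs $(\psi,w)$ vanishing at $t=0$, define
$$
\mathcal N_t(\psi,w)=\sup_{[0,t]}|\psi|_s^2+\int_0^t\Big(\|\psi_t\|_{L^\infty}^2+\|w\|_X^2+|(1+N)^{-1}r^{-1}w_t|_{s-1}^2\Big).
$$
Integrating the time derivative of the squared $H^{s-1}$ norm on each rescaled ball gives
$$
\sup_{[0,t]}|(1+N)^{-1/2}r^{-1}w|_{s-1}^2\le C\,\mathcal N_t(\psi,w).\tag{4.3}
$$

Suppose that $\mathcal N_T(\psi,w)\le1$. Put $g=\bar g+\psi$ and $b=\bar u+w$. Define $c^2$ and $\mathbf d$ by (3.5) with $\psi$ in place of $\phi$, and let
$$\mathcal H(\phi,v)=b\cdot\nabla v+v\cdot\nabla\bar u+c^2\nabla\phi+\phi\,\mathbf d .$$
We consider the linear problem
$$
\begin{cases}
\phi_t+b\cdot\nabla\phi+\operatorname{div}v+v\cdot\nabla\log\bar\rho=0,\\
v_t+\chi\mathcal H(\phi,v)-\epsilon\mathcal A_{\chi g}v=F_1+F_2,\\
(\phi,v)|_{t=0}=0,
\end{cases}\tag{4.4}
$$
where $F_1$ is supported in $\operatorname{supp}\chi$. Outside $B_{2R_\epsilon}$, the second equation is exactly the model equation. We measure the sources by
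$$\mathcal F=\|r^{-\lambda}N^{-1/2}F_1\|_s+\|r^{-\lambda}N^{-1}F_2\|_{s-1}.$$

### 4.3. Estimates independent of $\epsilon$

**Lemma 4.2.** *If $\mathcal F\in L^2(0,T)$, problem (4.4) has a solution such that*
$$\mathcal N_t(\phi,v)\le C\int_0^t\mathcal F^2\qquad\text{for all }t\le T.$$
*The constant is independent of $\epsilon$, $\psi$ and $w$.*

*Proof.* We divide the proof into five steps. The estimates in Steps 1 and 2 are justified in Step 3. Let $\mathfrak m=1+\|w\|_X+\|\psi_t\|_{L^\infty}$. Then
$$\int_0^T\mathfrak m^2\le C,\qquad|b/r|_s+\|g_t\|_{L^\infty}\le C\mathfrak m.$$

**1. The high-order estimate.** Let $\omega=1$ in case (I), and $\omega=(1+N)^{-(1+\theta/\kappa)/2}$ otherwise. Put
$$\Theta=\chi c^2+Nr^2,\qquad\Theta_*=r^{-\ell(\gamma-1)}+Nr^2.$$
Since $N\ge1$ where $\chi\ne1$,
$$
\Theta\approx\Theta_*,\qquad r|\nabla\Theta|\le C\Theta,\qquad|\Theta_t|\le C\mathfrak m\Theta,\qquad
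r^{-1-\ell(\gamma-1)}\le\Theta_*^{1/2}\le Cr(1+N^{1/2}).\tag{4.5}
$$
With $\Omega_\zeta=\omega^2N^{-1}r^{2|\zeta|-2\lambda-3}$, define
$$
E=\sum_{|\zeta|\le s}\int\Omega_\zeta\big(|\partial^\zeta v|^2+\Theta|\partial^\zeta\phi|^2\big),\qquad D=\|\omega r^{-\lambda}v\|_{s+1}^2 .
$$
Apply $\partial^\zeta$ to (4.4), and test the two equations with $\Omega_\zeta\Theta\partial^\zeta\phi$ and $\Omega_\zeta\partial^\zeta v$. We estimate the resulting terms by Lemma A.1 and (4.5).

The convection terms and $\Theta_t$ contribute at most $C\mathfrak mE$. The terms $v\cdot\nabla\bar u$, $\phi\mathbf d$ and $[\partial^\zeta,\chi c^2]\nabla\phi$ contribute at most $CE$. The term $v\cdot\nabla\log\bar\rho$ contributes at most $CE+CE^{1/2}D^{1/2}$.

The principal acoustic terms combine to
$$
-\int\nabla(\Omega_\zeta\chi c^2)\cdot\partial^\zeta v\,\partial^\zeta\phi+\int\Omega_\zeta Nr^2\,\partial^\zeta\phi\operatorname{div}\partial^\zeta v,
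$$
whose modulus is at most $CE+CE^{1/2}D^{1/2}$.

For the viscous term we use (3.2), where $f_0\ge C^{-1}$ and $|f_0|_s+|f_1|_{s-1}\le C$. Since $\operatorname{div}\mathbb Sv=\alpha\Delta v+(\alpha+\beta)\nabla\operatorname{div}v$, the principal part yields the dissipation $\alpha\int\Omega_\zeta Nr^2f_0|\nabla\partial^\zeta v|^2$ and a further nonnegative term. The commutator with $f_0$, the derivatives of the weights, and the $f_1$ term are bounded by $CD^{1/2}\|\omega r^{-\lambda}v\|_s$. In the $f_1$ term we integrate by parts once when $|\zeta|=s$.

With the same integration by parts for $F_2$, the sources contribute at most $C\mathcal F(E^{1/2}+D^{1/2})$. Interpolation and Young's inequality now give
$$
E'+C^{-1}D\le C\mathfrak mE+C\|\omega r^{-\lambda}v\|_0^2+C\mathcal F^2.\tag{4.6}
$$
In case (I) we have $N\le1$, so $\|\omega r^{-\lambda}v\|_0^2\le CE$ and the estimate is closed.

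**2. The low-order estimate for $\kappa>0$.** Write $R=R_\epsilon$ and $\hat\rho=\rho_*e^{\chi g}$, and let
$$E_0=\epsilon^{-1}\int r_R^\theta\hat\rho|v|^2\approx\int(r_R/r)^\theta N^{-1}r^{-2\lambda-3}|v|^2.$$
By the choice of $\omega$,
$$\|\omega r^{-\lambda}v\|_0^2+\int_{B_{2R}}r^{-2\lambda-3}|v|^2\le CE_0.$$

Test the second equation of (4.4) with $\epsilon^{-1}r_R^\theta\hat\rho v$. The viscous term yields $C^{-1}\int r_R^\theta r^{-m}|\mathbb Sv|^2$, up to an error at most $CE_0$, because $\nabla r_R$ is supported in $B_{2R}$. The time derivative of $\hat\rho$ contributes at most $C\mathfrak mE_0$.

On $\operatorname{supp}\chi$ we have $\omega\approx1$, so $\|r^{-\lambda}N^{-1/2}\chi\mathcal H(\phi,v)\|_0\le C\mathfrak mE^{1/2}$. The source $F_1$ contributes at most $C\mathcal FE_0^{1/2}$. By (3.11), $F_2$ contributes at most $C\mathcal FQ_R(v)^{1/2}$. Hence
$$
E_0'+C^{-1}Q_R(v)\le C\mathfrak m(E_0+E)+C\mathcal F^2 .
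$$
We add this to (4.6) and apply Gronwall's inequality. Omitting $E_0$ and $Q_R$ in case (I), we obtain
$$
\sup_{[0,t]}(E+E_0)+\int_0^t\big(D+Q_R(v)\big)\le C\int_0^t\mathcal F^2.\tag{4.7}
$$

**3. Construction of a solution.** Take $n$ large, with $n>8R_\epsilon$ if $\kappa>0$. Replace $r$ by $r_n$ in $\rho_*$, in $N$, in $c^2=A\gamma(\rho_*e^g)^{\gamma-1}$, and in the norms and weights of Step 1. Multiply $g_*$, $g$, $b$, $\nabla\bar u$, $\nabla\log\bar\rho$, $\mathbf d$, $F_1$ and $F_2$ by $\chi_n$, and mollify them.

The resulting problem is a transport equation coupled to a uniformly parabolic system, with smooth coefficients that are constant outside a ball. It has a smooth solution in the usual Sobolev spaces [7].

Steps 1 and 2 apply to this solution uniformly in $n$. Indeed, Lemma A.1 holds uniformly for $r_n$. Inequality (3.11) is used with the original $r$, which is permitted because $r_n\le2r$, and $r_n\approx r$ on the support of the truncated source.

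A weak limit as $n\to\infty$ solves (4.4) and satisfies (4.7). If $\kappa>0$, the approximations are bounded in $L^2(0,T;\mathcal V)$, so the limit $v$ belongs to this space.

**4. The far field.** We claim that
$$
\int_0^t\|v\|_X^2\le C\int_0^t\mathcal F^2.\tag{4.8}
$$
In case (I) this is contained in (4.7). Otherwise, $W=(1-\chi_{2R})v$ solves $W_t-\epsilon\mathcal A_0W=G$, where
$$G=(1-\chi_{2R})F_2+\epsilon[\mathcal A_0,\chi_{2R}]v,\qquad\|r^{-\lambda}N^{-1}G\|_{s-1}\le C(\mathcal F+D^{1/2}).$$
Since $\epsilon R^\kappa=1$, the field $W(t,Ry)$ solves the equation of Lemma 4.1. We take $\tilde g=(1-\chi_1)g_0(R\,\cdot)$ in case (II), and $\tilde g=g_*$ in case (III).

On $|x|\ge2R$, the dilation multiplies the norms with weight $r^{-\lambda}$ by a factor comparable to $R^\lambda$. It multiplies the elements of $\mathcal K$ by $R^{\lambda_*}$. So Lemma 4.1 bounds $R^\eta|Z|$, and the norm of $W-Z$ on $|x|\ge2R$, for a suitable $Z(t)\in\mathcal K$. On $B_{4R}$, the norm of $v$ is bounded by $CD^{1/2}$ and that of $Z$ by $CR^\eta|Z|$. This proves (4.8).

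**5. The density and the time derivatives.** Lemma A.2 and (3.9) give $|\phi(t)|_s\le C\int_0^t\|v\|_X$. From (4.4),
$$
\|\phi_t\|_{L^\infty}\le C\mathfrak m|\phi|_s+C\|v\|_X,\qquad
|(1+N)^{-1}r^{-1}v_t|_{s-1}\le C\big(\|v\|_X+|\phi|_s+\mathcal F\big).
$$
In the second inequality we used $|\chi b/r|_{s-1}\le C$, which follows from (4.3). Together with (4.8), these bounds prove the lemma. ∎

## 5. Proof of Theorem 2.1

We divide the proof into three steps.

**1. The source terms.** Given $(\psi,w)$ with $\mathcal N_T(\psi,w)\le1$, choose
$$
\begin{aligned}
F_1&=\chi\,\epsilon\mathcal A_{\bar g}\bar u,\\
F_2&=(1-\chi)\epsilon\mathcal A_{\bar g}\bar u+\epsilon(\mathcal A_g-\mathcal A_{\bar g})\bar u+\epsilon(\mathcal A_g-\mathcal A_{\chi g})w-(1-\chi)\mathcal H(\psi,w).
\end{aligned}\tag{5.1}
$$
When $(\phi,v)=(\psi,w)$, problem (4.4) is then exactly (3.4).

By Lemma 3.1, $|r^{-\sigma}N^{-1}\epsilon\mathcal A_{\bar g}\bar u|_s\le C$. We have $N^{1/2}\le CN^a$ on $\operatorname{supp}\chi$, and $1\le N^a$ on $\operatorname{supp}(1-\chi)$. Thus $F_1$ and the first term of $F_2$ contribute at most
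$$C\|N^ar^{\sigma-\lambda}\|_0\le C\epsilon^a$$
to $\mathcal F$, because $a\kappa<\lambda-\sigma$.

By (3.3) and (3.9), the next two terms contribute at most
$$C|\psi|_s+C\big(|(1-\chi)\bar g|_s+|\psi|_s\big)\|w\|_X.$$

The last term occurs only if $\kappa>0$. Its pressure part contributes at most $C|\psi|_s\|r^{-1-\lambda}\|_0\le C|\psi|_s$, since $\lambda>-1$. The terms $\bar u\cdot\nabla w$ and $w\cdot\nabla\bar u$ contribute at most $CR_\epsilon^{\sigma-1}\|w\|_X$. Finally, (3.9) and (4.3) give
$$
\begin{aligned}
\|r^{-\lambda}N^{-1}(1-\chi)w\cdot\nabla w\|_{s-1}&\le C|(1+N)^{-1/2}r^{-1}w|_{s-1}\|(1+N)^{-1/2}r^{-\lambda}w\|_s\\
&\le C\mathcal N_T(\psi,w)^{1/2}\|w\|_X .
\end{aligned}
$$

By (3.1) and Lemma 4.2, there is therefore a solution of (4.4) with
$$
\mathcal N_t(\phi,v)\le C_1\Big(\epsilon^{2a}+\int_0^t\mathcal N_{t'}(\psi,w)\,dt'+\big(o(1)+\mathcal N_T(\psi,w)\big)\mathcal N_t(\psi,w)\Big).\tag{5.2}
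$$
Here $o(1)\to0$ as $\epsilon\to0$, uniformly in $(\psi,w)$.

**2. Existence.** Let $\mathcal C$ be the set of pairs that vanish at $t=0$ and satisfy
$$\mathcal N_t(\psi,w)\le\epsilon^{2a}e^{\Gamma(t+1)}\qquad\text{for all }t\le T.$$
Choose $\Gamma$ with $C_1(e^{-\Gamma}+\Gamma^{-1})\le\frac12$, and then take $\epsilon$ small. For $(\psi,w)\in\mathcal C$, let $\mathcal T(\psi,w)$ be the set of solutions of (4.4), (5.1) that belong to $\mathcal C$. This set is nonempty by (5.2), and convex because the problem is linear.

The set $\mathcal C$ is convex. It is compact in $C([0,T];L^2_{\rm loc})$, by the Arzelà–Ascoli theorem and lower semicontinuity of the norms. By interpolation, convergence in $\mathcal C$ implies convergence of the first component in $C([0,T];H^{s-1}_{\rm loc})$ and of the second in $L^2(0,T;H^s_{\rm loc})$. This suffices to pass to the limit in (4.4) and (5.1). So $\mathcal T$ has closed graph.

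Lemma A.5 gives a fixed point, that is, a solution of (3.4) with
$$
\mathcal N_T(\phi,v)\le C\epsilon^{2a}.\tag{5.3}
$$
By (3.9) and Lemma 3.1, $(\rho^\epsilon,u^\epsilon)=(\bar\rho e^\phi,\bar u+v)$ satisfies (2.2), and $\|r^{1-\lambda}\mathbb Su^\epsilon\|_s\in L^2(0,T)$. Since $\lambda\le\lambda_0$ when $\kappa>0$, the solution is regular. If $\ell>3$, testing the continuity equation with $\chi_R$ and letting $R\to\infty$ gives conservation of mass.

**3. Uniqueness.** Constants may now depend on $\epsilon$. Let $(\rho_2,u_2)$ be the solution just constructed, and let $(\rho_1,u_1)$ be another regular solution with the same data. Put $\varphi=\log(\rho_1/\rho_2)$ and $V=u_1-u_2$. Then
$$
\begin{aligned}
&\varphi_t+u_1\cdot\nabla\varphi+\operatorname{div}V+V\cdot\nabla\log\rho_2=0,\\
&\rho_1(V_t+u_1\cdot\nabla V+V\cdot\nabla u_2)-\epsilon\operatorname{div}(\rho_1^\delta\mathbb SV)\\
&\qquad=-\rho_1\nabla\frac{c_1^2-c_2^2}{\gamma-1}+\epsilon\operatorname{div}\big((\rho_1^\delta-\rho_2^\delta)\mathbb Su_2\big)+\epsilon(1-e^\varphi)\operatorname{div}(\rho_2^\delta\mathbb Su_2).
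\end{aligned}
$$
Choose $\nu$ with $0<2\nu\le\min\{1-\lambda,\ell(\gamma-\delta)\}$ and $\lambda_0+\nu\notin\{0,1,2\}$. The last right side has the form $\operatorname{div}J_1+r^{-1}J_2$, where
$$|J_1|+|J_2|\le\mathfrak m(t)\,r^{-m-2\nu}|\varphi|$$
for some $\mathfrak m\in L^2(0,T)$. We enlarge $\mathfrak m$ so that $\mathfrak m\ge1+|r^{-\lambda_*}(u_1,u_2)|_4$.

Suppose that $\kappa>0$, and let
$$H=\int\big(\rho_1|V|^2+r^{-m-2\nu}\varphi^2\big),\qquad\mathcal D=\int r^{-m-2\nu}\big(|\nabla V|^2+r^{-2}|V|^2\big).$$
Along particle paths we find $|\varphi|\le Cr^{\lambda_*-1}$, so the second part of $H$ is finite.

Take cutoffs equal to $1$ for $r\le R$ and to $0$ for $r\ge R^2$, with gradient at most $C/(r\log R)$. Since $|V|\le C\mathfrak mr^{\lambda_0}$ and the dissipation is finite, these cutoffs show that $V\in L^2(0,T;\mathcal V)$. The convection terms lie in $L^1(0,T;L^2(r^{-\ell}dx))$. Hence the usual energy identity is valid.

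By (3.10) and Lemma A.3, $\mathcal D\le C\|V\|_{\mathcal V}^2$. Therefore
$$H'+C^{-1}\mathcal D\le C\mathfrak mH+C\mathfrak mH^{1/2}\mathcal D^{1/2},$$
and Gronwall's inequality gives $H=0$.

In case (I), take $\nu=0$ and insert a weight $r^{-p}$, with $p$ large, in $H$ and $\mathcal D$. Integration by parts shows that the viscous term controls $\mathcal D$, up to $C\int r^{-p-m-2}|V|^2\le CH$. The same inequality follows. ∎

## 6. Vanishing Viscosity Limit as $\epsilon\to0$

*Proof of Theorem 2.2.* By uniqueness, the solution does not depend on the choice of $a$ and $\lambda$. Estimate (2.3) follows from (5.3) and (3.9).

To prove (2.4), regard (3.4) as a symmetric hyperbolic system with source $\epsilon\mathcal A_{\bar g+\phi}u^\epsilon$. Fix $p>|\kappa|+2$, and let
$$\mathcal E=\sum_{|\zeta|\le s-1}\int r^{2|\zeta|-2p-3}\big(|\partial^\zeta v|^2+c^2|\partial^\zeta\phi|^2\big).$$
Put $\mathfrak m=1+\|v\|_X+\|\phi_t\|_{L^\infty}$, which is bounded in $L^2(0,T)$. By (3.2), the source satisfies $\|r^{-p}\epsilon\mathcal A_{\bar g+\phi}u^\epsilon\|_{s-1}\le C\epsilon\mathfrak m$. The hyperbolic estimates in Step 1 of Lemma 4.2, with $\chi=1$ and $\Theta=c^2$, give
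$$\mathcal E'\le C\mathfrak m\mathcal E+C\epsilon\,\mathfrak m\,\mathcal E^{1/2}.$$
Thus $\mathcal E\le C\epsilon^2$, which proves (2.4).

Suppose that the left side of (2.4) is $o(\epsilon)$ along a sequence. Subtract the Euler momentum equation from that in (1.1), divide by $\epsilon$, and pass to the limit in distributions. We obtain $\operatorname{div}(\bar\rho^\delta\mathbb S\bar u)=0$ in $(0,T)\times B$. By continuity, the same holds at $t=0$. ∎

Corollary 2.1 follows from cases (I) and (III) with $\sigma=-1$.

## 7. Initial Data in $H^3$

*Proof of Theorem 2.3.* As in [2], we treat $h$ and $U=(c,u)$ as independent unknowns:
$$
\begin{aligned}
&h_t+u\cdot\nabla h+\tfrac{\delta-1}2h\operatorname{div}u=0,\qquad c_t+u\cdot\nabla c+\tfrac{\gamma-1}2c\operatorname{div}u=0,\\
&u_t+u\cdot\nabla u+\tfrac2{\gamma-1}c\nabla c=\mathcal L_hu:=\operatorname{div}(h^2\mathbb Su)+\tfrac2{\delta-1}h\,(\mathbb Su)\nabla h.
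\end{aligned}\tag{7.1}
$$
We divide the proof into four steps.

**1. Approximation and a priori estimates.** For $R\ge\max\{h_0^\epsilon(0),1/\epsilon\}$, replace $h_0^\epsilon$ by $\chi_Rh_0^\epsilon+R^{-1}$. Since $h_0^\epsilon\le h_0^\epsilon(0)+CM|x|$, the new gradient is bounded by $C(1+M)$ in $H^2_{\rm ul}$. The theory of hyperbolic–parabolic systems [7] gives a local solution with $(h-R^{-1},U)\in C_tH^3$ and $u\in L^2_tH^4$.

Let $E\approx\|U\|_{H^3}^2$ be the symmetrized energy, and put
$$
D=\sum_{j=1}^4\|h\nabla^ju\|_{L^2}^2,\qquad P=\|\nabla h\|_{H^2_{\rm ul}},\qquad L=\|\nabla h\|_{L^\infty},
$$
$$Y=\|U\|_{H^{11/4}},\qquad\Pi=LE^{1/2}+PY.$$
Apply Moser's inequalities on unit cubes $Q$, and sum using $\sum_Q\|\nabla u\|_{L^\infty(Q)}^2\le CY^2$. This gives
$$
\|\nabla^{i+1}h\,\nabla^{j+1}u\|_{L^2}\le C\Pi\quad(i+j\le2),\qquad
\|\nabla^{i+1}h\,\nabla^{i'+1}h\,\nabla^{j+1}u\|_{L^2}\le CL\Pi\quad(i+i'+j\le2).\tag{7.2}
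$$
In particular, $\|h\nabla u\|_{H^3}\le C(D^{1/2}+\Pi)$. Integration by parts gives
$$
\int\mathcal L_hV\cdot V\le-\frac\alpha2\|h\nabla V\|_{L^2}^2+CL^2\|V\|_{L^2}^2.\tag{7.3}
$$

For $1\le|\zeta|\le3$, expand $\int\partial^\zeta\mathcal L_hu\cdot\partial^\zeta u$. Apart from the dissipation, there are two kinds of terms. Those containing an undifferentiated factor $h$ are bounded by $C\Pi(D^{1/2}+LE^{1/2})$, after one integration by parts. The others pair a triple product from (7.2) with $\partial^\zeta u$, and are bounded by $CL\Pi E^{1/2}$. Hence
$$E'+C^{-1}D\le CYE+C\Pi^2.$$

Next, differentiate the equation for $h$ up to three times, and localize with translates of a fixed cutoff. By (7.2),
$$P(t)^2\le CP(0)^2+C\int_0^tP(\Pi+D^{1/2}).$$
Combining the last two inequalities, we obtain
$$
E(t)+P(t)^2+\int_0^tD\le C(1+M)^2\exp\Big(C\int_0^t(1+Y+L)^2\Big).\tag{7.4}
$$

While the left side of (7.4) is bounded, $h$ changes by a bounded factor along particle paths. The transport estimate also keeps $h-R^{-1}$ in $H^3$. So the solution can be continued. Since $Y+L\le C(E^{1/2}+P)$, we obtain (2.5) on an interval $[0,T_*]$ independent of $R$ and $\epsilon$.

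**2. Existence.** For fixed $\epsilon$, the functions $h$ are locally bounded above and below, uniformly for large $R$. Local compactness gives a limit as $R\to\infty$ that solves (7.1) and satisfies (2.5). The quantity $hc^{-(\delta-1)/(\gamma-1)}$ is constant along particle paths. Hence $h=\epsilon^{1/2}\rho^{(\delta-1)/2}$, and the limit solves (1.1).

**3. Uniqueness.** Consider two solutions for which the left side of (2.5) is finite. Since $h_0^\epsilon$ is Lipschitz and bounded below, and the velocities are bounded, we have $h_1\approx h_2$ with constants depending on $\epsilon$. Put $\tilde h=h_1-h_2$ and $V=u_1-u_2$. Then
$$\tilde h_t+u_1\cdot\nabla\tilde h+\tfrac{\delta-1}2\tilde h\operatorname{div}u_2=-V\cdot\nabla h_2-\tfrac{\delta-1}2h_1\operatorname{div}V,$$
so $\tilde h\in L^\infty_tL^2$. Moreover,
$$\Big|\int(\mathcal L_{h_1}-\mathcal L_{h_2})u_2\cdot V\Big|\le C\int|\tilde h|\,h_1\big(|\nabla^2u_2||V|+|\nabla u_2||\nabla V|\big),$$
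and $h_2\nabla^2u_2\in L^2_tL^\infty$. The integrations by parts here and in (7.3) are justified by the cutoffs $\chi_R$, since $h_i|\nabla\chi_R|\le C$. Gronwall's inequality for $\|(\tilde h,U_1-U_2)\|_{L^2}^2$ gives uniqueness.

**4. Convergence.** We work with the approximate solutions, and all limits below are uniform in $R$. The Euler solution $\bar U$ belongs to $C([0,T];H^3)$. Let $K$ be a large constant, and let $[0,T_\epsilon]\subset[0,T]$ be the maximal interval on which $Y+L\le K$.

On this interval (7.4) is bounded uniformly in $\epsilon$. The functions $h_0^\epsilon$ are uniformly Lipschitz and tend to zero pointwise. Following particle paths, we see that $h\to0$ locally uniformly.

The field $\bar U_n=\chi_n\bar U$ solves the Euler system up to an error that tends to zero in $L^\infty_tL^2$ as $n\to\infty$. For fixed $n$, we have $\mathcal L_h\bar u_n\to0$ and $h\nabla\bar u_n\to0$ in $L^\infty_tL^2$ as $\epsilon\to0$. Apply the $L^2$ estimate to $U-\bar U_n$, using (7.3). Letting first $\epsilon\to0$ and then $n\to\infty$, we find
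$$\sup_{[0,T_\epsilon]}\|U-\bar U\|_{L^2}^2+\int_0^{T_\epsilon}\|h\nabla u\|_{L^2}^2\to0 .$$
By interpolation, $U-\bar U\to0$ in $L^\infty_tH^{s'}$ for $s'<3$, and $\nabla(h\nabla u)\to0$ in $L^2_tL^\infty$. In particular, $Y\le C\sup_t\|\bar U\|_{H^3}+o(1)$.

The equation for $h$ gives
$$|(\partial_t+u\cdot\nabla)\nabla h|\le CYL+C\|\nabla(h\nabla u)\|_{L^\infty}.$$
Hence, for small $\epsilon$, we have $Y+L\le K_0$ with $K_0$ independent of $K$. Choosing $K>K_0$ forces $T_\epsilon=T$. Letting $R\to\infty$ proves (ii). ∎

## Appendix A. Some Basic Lemmas

We call a positive function $\Omega$ a *weight* if $|\nabla^j\Omega|\le C_jr^{-j}\Omega$ for all $j$. All the weights used above have constants independent of $\epsilon$.

**Lemma A.1.** *Let $\Omega$ be a weight, $k\ge2$, $j\le k$, $s\ge3$ and $1\le|\zeta|\le s$. Then*
$$
\|\Omega f\|_j^2\approx\sum_{i\le j}\int\Omega^2r^{2i-3}|\nabla^if|^2,\qquad r^j|\nabla^jf|\le C|f|_{j+2},
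$$
$$
\|fg\|_j\le C|f|_k\|g\|_j,\qquad|fg|_j\le C|f|_k|g|_j,
$$
$$
\|\Omega r^{|\zeta|}[\partial^\zeta,f]g\|_0\le C|f|_s\|\Omega g\|_{|\zeta|-1},\qquad\|f\|_k\le\varepsilon\|f\|_{k+1}+C_\varepsilon\|f\|_0 .
$$
*Composition with a smooth function is Lipschitz on bounded sets for $|\cdot|_k$. All these statements hold with $r_n$ in place of $r$, uniformly in $n$.*

*Proof.* Rescale the balls $B(x_0,r(x_0)/4)$ to unit size and apply the usual Sobolev calculus [14]. Then sum over a cover with bounded overlap, or take the supremum. ∎

**Lemma A.2.** *If $\phi_t+b\cdot\nabla\phi=f$ and $\phi(0)=0$, then*
$$|\phi(t)|_s\le C\exp\Big(C\int_0^t|b/r|_s\Big)\int_0^t|f|_s.$$

*Proof.* By Lemma A.1, the standard energy estimate holds in the norm $\|\Omega\,\cdot\|_s$ for every weight $\Omega$. Take $\Omega_R=(r/R+R/r)^{-1}$ with $R\ge1$, and use $\sup_R\|\Omega_Rf\|_s\approx|f|_s$. ∎

The remaining lemmas are quoted from the literature.

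**Lemma A.3** ([16]; see also [13]). *Let $\mathcal O\subset\mathbb R^3$ be a bounded connected Lipschitz domain. The solutions of $\mathring DK=0$ in $\mathcal O$ are the conformal Killing fields. They form a ten-dimensional space spanned by homogeneous polynomials of degrees $0$, $1$ and $2$. Moreover,*
$$\inf_K\|V-K\|_{H^1(\mathcal O)}\le C\|\mathring DV\|_{L^2(\mathcal O)}.$$

**Lemma A.4** ([8]; for systems, [9, 12]). *Every vertical strip of finite width contains finitely many roots of $\mathcal P$. Let $\mu_1<\mu_2$, and suppose that the lines $\operatorname{Re}\xi=\mu_1$ and $\operatorname{Re}\xi=\mu_2$ contain no root. Write $[U]_\mu=\||x|^{-\mu-3/2}U\|_{L^2}$. Suppose that $\mathcal PU=f$ in $\mathbb R^3\setminus\{0\}$ and $[U]_{\mu_2}+[f]_{\mu_1}+[f]_{\mu_2}<\infty$. Then $U=U'+Z'$, where*
$$[U']_{\mu_1}+[\,|x|\nabla U']_{\mu_1}\le C[f]_{\mu_1}.$$
*The field $Z'$ solves $\mathcal PZ'=0$. It is a finite sum of terms $|x|^\xi(\log|x|)^j\Phi(x/|x|)$, where $\xi$ runs over the roots with $\mu_1<\operatorname{Re}\xi<\mu_2$.*

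**Lemma A.5** (Kakutani–Fan–Glicksberg [4]). *Let $\mathcal C$ be a nonempty compact convex subset of a Hausdorff locally convex space. A set-valued map from $\mathcal C$ to $\mathcal C$ with closed graph and nonempty convex values has a fixed point.*
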